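# Optimal End-to-End Bounds in Probabilistic Network Calculus without Exponential Moments

Claude

*Autonomous unpublished manuscript*

*Abstract*—Network calculus with moment generating functions yields backlog and delay bounds that grow linearly in the number of independent servers in series. The known result needs exponentially decaying burstiness, which excludes long-range dependent and heavy-tailed traffic.

This paper removes that assumption. For any tail bound $f$ on the latency of the individual servers, and arbitrary dependence over time, we determine the worst-case end-to-end backlog and delay up to constant factors. The constants do not depend on $f$, the number of servers, or the violation probability, and they are uniform up to full load. Linear scaling is guaranteed if and only if $\sum_x x^{-1/3}f(x)^{2/3}<\infty$.

## I. INTRODUCTION

Network calculus [1], [2] describes servers in series by the min-plus convolution of their service processes. A central question is how the resulting bounds grow with the number of servers $n$. Fidler [3, Th. 3] used moment generating functions (MGFs) to prove bounds in $\mathcal O(n)$ for independent $(\sigma(\theta),\rho(\theta))$-constrained traffic. Numerically sharper bounds for light-tailed tandems were derived in [4], [5]. Without independence, exponentially bounded traffic has bounds in $\mathcal O(n\log n)$ [6], and this order is attained [7].

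Less is known if burstiness decays more slowly. For fractional Brownian cross-traffic with Hurst parameter $H$, bounds in $\mathcal O(n(\log n)^{1/(2-2H)})$ were obtained in [8], see also [9] for MGF bounds and their numerical evaluation. For Pareto traffic with index $\alpha\in(1,2)$, the bounds in [10] are of order $n^{(\alpha+1)/(\alpha-1)}(\log n)^{1/(\alpha-1)}$. Neither [8] nor [10] exploits independence of the servers. Heavy-tailed asymptotics for a fixed network are given in [11].

Long tandems with i.i.d. service times $X$ correspond to last passage percolation [12]. There, $\int \mathsf P\{X>x\}^{1/2}dx<\infty$ suffices for linear growth [13], [14], whereas a finite second moment does not [15]. Recently Baslingker, Spivak, and Virág [16] determined the diagonal growth constant up to universal factors and showed that it is finite exactly if $\int x^{1/3}\mathsf P\{X>x\}^{2/3}dx<\infty$. This is the closest earlier work. Our criterion corresponds to theirs when $\mathsf P\{X>x\}$ is replaced by $f(x)/x$. Their upper bound already combines one exponential parameter per scale with a quadratic cost for changes of slope. The insertion of small weights between large ones, which we use for lower bounds, appears in [15], [16].

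The results in [16] concern mean values in i.i.d. environments. Network calculus needs quantiles, and its traffic models permit any dependence over time. We assume only that the servers are independent of each other and that their latencies satisfy a tail bound at each single time. Th. 1 gives one formula for the worst case over this class, for all $n\ge2$, all tails, and all small violation probabilities. Th. 2 deduces the necessary and sufficient condition for linear scaling. In contrast to [3, Th. 3], neither exponential moments nor independence between through traffic and servers are needed.

Sect. II derives an MGF estimate on multiple scales, and Sect. III introduces the server model. The main results are proven in Sect. IV and evaluated in Sect. V. Time is discrete, $t\in\mathbb N_0$, and data are fluid.

## II. MULTI-SCALE MOMENT GENERATING FUNCTIONS

Fix $n\ge1$, $\delta\in(0,1)$, and a nonincreasing function $f:\{1,2,\dots\}\to[0,1]$. An index $k\in\mathbb N_0$ is called a level. For a set of levels $\mathcal K$ and numbers $y_k\ge0$ we write

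$$f_k=f(2^k),\qquad \nu_k=\frac{nf_k}{\delta},\qquad \|y_k\|_{\mathcal K}=\Big(\sum_{k\in\mathcal K}y_k^{2/3}\Big)^{3/2}.$$

The cells of level $k$ are the intervals $[j2^k,(j+1)2^k)$, $j\in\mathbb N_0$. Suppose that each of $n$ servers marks a random collection of cells, independently of the other servers. Server $i$ marks any given cell of level $k$ with probability at most $f_{i,k}$, where $\sum_i f_{i,k}\le nf_k$. The marks of one server may depend on each other in any way.

Let $X_i(t)$ be the supremum of $2^k$ over those $k\in\mathcal K$ for which server $i$ marks the cell of level $k$ containing $t$, and zero if there are none. For a set $I$ of consecutive servers and integers $0\le s\le t$ define

$$G_I(s,t)=\max\sum_{i\in I}X_i(t_i),$$

where the maximum is over nondecreasing integer sequences $(t_i)_{i\in I}$ in $[s,t]$, and $G_\emptyset=0$. We write $G^{\mathcal K}$ if $I$ comprises all servers.

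**Lemma 1 (Multi-Scale MGF Bound)** *Let $\mathcal K$ be finite, $\theta>0$, and $\Gamma=\|(e^{\theta2^k}-1)f_k\|_{\mathcal K}$. For all $\alpha\in(0,1)$,*

$$\mathsf E\,e^{\theta G^{\mathcal K}(s,t)/2}\le\exp\Big(\frac{\theta\alpha(t-s)}2+\frac{30\,n\Gamma}{\alpha(1-\alpha)}\Big).$$

*Proof:* Levels with $f_k=0$ can be dropped. Put $\phi(\alpha)=1/(\alpha(1-\alpha))$ and

$$\theta_k=\max[\theta/2,2^{-k}],\qquad y_k=\frac{f_ke^{2\theta_k2^k}}{\theta_k},\qquad Z=\|y_k\|_{\mathcal K},\qquad\beta_k=\frac{(y_k/Z)^{1/3}}{\sqrt3},$$

so that $\sum_k\beta_k^2=1/3$. We add the levels one at a time in increasing order. After level $k$ is added, we claim that there are constants $B_i\ge0$ such that, with $B_I=\sum_{i\in I}B_i$,

$$\mathsf E\,e^{\vartheta G_I(s,t)}\le e^{\vartheta(\alpha(t-s)+B_I\phi(\alpha))}\tag{1}$$

for all $I$, $s\le t$, $\alpha\in(0,1)$, and $0<\vartheta\le\theta_k$. Before the first level, (1) holds for all $\vartheta>0$ with $B_i=0$.

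Now add level $k$. By Jensen's inequality it suffices to treat $\vartheta=\theta_k$. Write $x=2^k$ and $\beta=\beta_k$, and let $G^-$ and $B_i$ refer to the previous step. Since $\theta_k$ is nonincreasing in $k$, (1) holds for $G^-$ with this $\vartheta$.

In a maximizing sequence let $i_1<\dots<i_m$ be the servers that contribute $x$, in cells with indices $j_1\le\dots\le j_m$. They split the rest of $I$ into consecutive, possibly empty sets $I_0,\dots,I_m$. Put $u_0=s$ and $v_m=t$, and for $1\le l\le m$ put $u_l=xj_l$ and $v_{l-1}=x(j_l+1)$. Then

$$G_I(s,t)\le mx+\sum_{l=0}^mG^-_{I_l}(u_l,v_l),\qquad\sum_{l=0}^m(v_l-u_l)=t-s+mx.$$

Sum over all choices of $m\ge0$, of servers, and of ordered cells meeting $[s,t]$. Independence of the servers gives

$$\mathsf E\,e^{\vartheta G_I(s,t)}\le\sum\ \prod_{l=1}^m\big(f_{i_l,k}e^{\vartheta x}\big)\prod_{l=0}^m\mathsf E\,e^{\vartheta G^-_{I_l}(u_l,v_l)}.\tag{2}$$

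Let $\gamma=\beta\alpha(1-\alpha)$. Then $\alpha\pm\gamma\in(0,1)$, and $\phi(\alpha)=1/\alpha+1/(1-\alpha)$ yields

$$\tfrac12\big(\phi(\alpha+\gamma)+\phi(\alpha-\gamma)\big)\le\frac{\phi(\alpha)}{1-\beta^2}.$$

Apply (1) with both values $\alpha\pm\gamma$ and use $\min[a,b]=(a+b)/2-|a-b|/2$ to obtain

$$\frac1\vartheta\ln\mathsf E\,e^{\vartheta G^-_{I_l}(u_l,v_l)}\le\alpha(v_l-u_l)+\frac{B_{I_l}\phi(\alpha)}{1-\beta^2}-|\gamma(v_l-u_l)-z_l|.$$

Here $z_l=B_{I_l}(\phi(\alpha-\gamma)-\phi(\alpha+\gamma))/2$ does not depend on the cells. Insert this into (2), drop the absolute value term for $l=m$, and sum over $j_m,\dots,j_1$ in this order. Each sum is at most

$$\sup_z\sum_{j\in\mathbb Z}e^{-\vartheta|\gamma xj-z|}\le1+\frac2{\vartheta\gamma x}\le\frac{3\phi(\alpha)}\beta,$$

because $\vartheta x\ge1$. Hence (2) is at most

$$\exp\Big(\vartheta\alpha(t-s)+\frac{\vartheta B_I\phi(\alpha)}{1-\beta^2}\Big)\prod_{i\in I}\Big(1+\frac{3f_{i,k}e^{2\vartheta x}\phi(\alpha)}\beta\Big).$$

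This proves (1) with $B_i$ replaced by $B_i/(1-\beta^2)+3f_{i,k}e^{2\vartheta x}/(\vartheta\beta)$.

Since $\prod_k(1-\beta_k^2)\ge2/3$, the final constants satisfy $\sum_iB_i\le\frac92n\sum_ky_k/\beta_k\le8nZ$. In both cases $\theta2^k\le2$ and $\theta2^k>2$ we have $y_k\le e^2(e^{\theta2^k}-1)f_k/\theta$. Thus $Z\le e^2\Gamma/\theta$, and (1) with $\vartheta=\theta/2$ completes the proof. ∎

**Lemma 2 (Sample Path Envelopes)** *Fix $t$.*

*(a) In the setting of Lemma 1 let $\varepsilon\in(0,1)$ and $z=(2160\,n\Gamma/\delta+4\ln(1+1/\varepsilon))/\theta$. With probability at least $1-\varepsilon$, we have $G^{\mathcal K}(s,t)\le\delta(t-s)/8+z$ for all $s\le t$.*

*(b) For any $\mathcal K$, with probability at least $1-450\sum_{k\in\mathcal K}\nu_k$, we have $G^{\mathcal K}(s,t)\le\delta(t-s)/8$ for all $s\le t$.*

*Proof:* (a) Let $h=8z/\delta$, and for $j\ge1$ let $s_j$ be the least $s\in\mathbb N_0$ with $t-s\le jh$. A violation with $(j-1)h\le t-s<jh$ implies $G^{\mathcal K}(s_j,t)>jz$. By Chernoff's bound and Lemma 1 with $\alpha=\delta/16$, this has probability at most $\exp(540n\Gamma/\delta-\theta jz/4)$. The sum over $j$ is at most $\varepsilon$.

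(b) We may assume $\sum_{k\in\mathcal K}\nu_k\le1/450$. Let $E_{k,m}$ be the event that some servers $i_1<\dots<i_m$ mark cells of level $k$ that are in nondecreasing order and meet $[t-28m^22^k/\delta,t]$. At most $28m^2/\delta+2$ cells meet this interval, so

$$\mathsf P\{E_{k,m}\}\le\frac{(nf_k)^m}{m!}\,\frac{(30m^2/\delta)^m}{m!}\le(225\nu_k)^m.$$

The sum over $m\ge1$ and $k\in\mathcal K$ is at most $450\sum_k\nu_k$. Outside these events, at most $\lfloor\sqrt{\xi/2^k}\rfloor$ servers contribute $2^k$ to any sequence in $[s,t]$, where $\xi=\delta(t-s)/28$. Therefore $G^{\mathcal K}(s,t)\le\sum_{2^k\le\xi}\sqrt{\xi2^k}\le3.5\,\xi$. ∎

## III. NETWORK CALCULUS WITH RANDOM LATENCIES

Let $A(s,t)$ and $D(s,t)$ be the arrivals and departures of the through flow in $(s,t]$, for a system that is empty at time zero. The backlog is $b(t)=A(0,t)-D(0,t)$, and the first-in first-out delay is $d(t)=\inf[d\in\mathbb N_0:D(0,t+d)\ge A(0,t)]$.

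A dynamic server [1], [3] is a nonnegative random process $S(s,t)$, nondecreasing in $t$, with $D(0,t)\ge\min_{s\le t}[A(0,s)+S(s,t)]$. Iterating this inequality for servers $S^1,\dots,S^n$ in series gives

$$D(0,t)\ge\min_{0\le t_0\le\dots\le t_n=t}\Big[A(0,t_0)+\sum_{i=1}^nS^i(t_{i-1},t_i)\Big].\tag{3}$$

By Lindley's recursion, equality holds if the servers are work-conserving and $S^i(s,t)$ is the sum of the capacities of server $i$ in $(s,t]$.

**Definition 1 (Latency and Admissibility)** The latency of server $i$ at rate $R>0$ is

$$L_i(t)=\min[\ell\in\mathbb N_0:S^i(s,t)\ge R(t-s-\ell)\text{ for all }s\le t].$$

A network is *admissible* if $S^1,\dots,S^n$ are independent and $\frac1n\sum_i\sup_t\mathsf P\{L_i(t)\ge x\}\le f(x)$ for all integers $x\ge1$.

The servers need not be stationary or identically distributed. Monotonicity of $S^i$ in $t$ implies

$$L_i(t+1)\le L_i(t)+1.\tag{4}$$

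**Example 1 (General Scheduling Model)** Consider a work-conserving server with capacity $C$ and cross-traffic $A_c$. Let $s$ be the last time up to $t$ at which it is empty. For every $u\in[s,t]$ we have $D(0,t)\ge D(0,u)\ge A(0,s)+C(u-s)-A_c(s,u)$. Hence the through flow sees the dynamic server $S(s,t)=\max_{u\in[s,t]}[C(u-s)-A_c(s,u)]$.

For $\rho_c<C$ let $R=C-\rho_c$ and $Q_c(t)=\max_{s\le t}[A_c(s,t)-\rho_c(t-s)]$. The latency is at most $\lceil Q_c(t)/R\rceil$. The tandem with independent cross-traffic studied in [3] is therefore admissible if at every server

$$\mathsf P\{\lceil Q_c(t)/R\rceil\ge x\}\le f(x)\quad\text{for all }t,x.\tag{5}$$

This is the generalized stochastically bounded burstiness model of [17].

From now on let $0<\rho<R$ and $\delta=1-\rho/R$, and define

$$Q(t)=\max_{s\le t}[A(s,t)-\rho(t-s)],\qquad W(t)=\max_{0\le t_0\le\dots\le t_n=t}\Big[\sum_{i=1}^nL_i(t_i)-\delta(t-t_0)\Big].$$

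**Proposition 1 (Backlog and Delay)** *On every sample path $b(t)\le Q(t)+RW(t)$. For $d\in\mathbb N_0$, $d(t)>d$ implies $Q(t)+RW(t+d)>\rho d$.*

*Proof:* The sum in (3) is at least $\rho(t-t_0)-RW(t)$, which gives the first claim. If $d(t)>d$, then $D(0,t+d)<A(0,t)$. A minimizer of (3) at time $t+d$ then has $t_0<t$ and $A(t_0,t)>\rho(t+d-t_0)-RW(t+d)$. ∎

## IV. OPTIMAL SCALING OF END-TO-END PERFORMANCE BOUNDS

We first construct the networks that will show optimality. For all lower bounds let $n\ge2$ and $A(s,t)=\rho(t-s)$, and fix $\eta\in(0,1/2]$ with $\rho\ge\eta R$, that is $1-\delta\ge\eta$. Put $N=\lfloor n/2\rfloor\ge n/3$ and $\lambda=\eta^2/160$.

**Example 2 (Outage Network)** Let $q_k\ge0$ satisfy $\sum_{l\ge k}q_l\le f_k$ for all $k$. For each odd server $i$, level $k$, and $u\in\mathbb Z$, draw the triple $(i,k,u)$ independently with probability $\lambda q_k2^{-k}$. Its span is $[u,u+2^{k+1}/\eta)$. A drawn triple is *active* if its span meets no span of another drawn triple of the same server with level at least $k$. The active spans of a server are disjoint.

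On each active span let $Y_i$ rise from zero with slope one on $[u,u+2^k]$ and then return to zero with slope $-\eta$. Elsewhere, and for even $i$, let $Y_i=0$. The servers are work-conserving with

$$S^i(s,t)=R\big(t-s-Y_i(t)+Y_i(s)\big).$$

An active triple thus causes an outage of length $2^k$ that starts at $u$. At most $3\cdot2^k/\eta$ spans of level $k$ at server $i$ contain a given time. Hence

$$\mathsf P\{\lceil Y_i(t)\rceil\ge x\}\le\frac{3\lambda}\eta\sum_{2^k\ge x}q_k\le f(x).$$

Since $L_i\le\lceil Y_i\rceil$, the network is admissible. For any $\rho_c\ge\eta R$ it is realized by servers of capacity $C=R+\rho_c$ with priority cross-traffic $C(t-s)-S^i(s,t)$. This traffic is stationary, has increments in $[0,C]$, and satisfies (5).

We use two properties of this network. First, suppose that $[0,t]$ contains outages of total length $U$ that do not overlap and occur, in temporal order, at odd servers $i_1<\dots<i_m<n$. In (3) start at the first outage, spend each outage at its server $i_l$, and spend the following gap at server $i_l+1$. This gives

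$$b(t)\ge R(U-\delta t).\tag{6}$$

Second, suppose that we inspect triples adaptively and never return to a server after finding a drawn triple there. All other triples of that server are then either known not to be drawn or still uninspected. For $l\ge k$, at most $5\cdot2^l/\eta$ of its spans of level $l$ meet a given span of level $k$. Conditionally on the inspection, each triple found therefore satisfies

$$\mathsf P\{\text{it is not active}\}\le5\lambda/\eta=\eta/32.\tag{7}$$

**Lemma 3 (Outages of One Level)** *Let $c_1=\lambda\eta/48$. For each level $k$ and $1\le m\le N$ there is a time $t$ at which the outage network satisfies*

$$\mathsf P\{b(t)\ge R\eta m2^k/2\}\ge\big(c_1\min[1,nq_k/(\delta m)]\big)^m.$$

*Proof:* Let $x=2^k$, $\tau=\lfloor\eta x/(2\delta)\rfloor$, and $t=m(x+\tau)$. From the first $N$ odd servers form $m$ consecutive groups of size $\lfloor N/m\rfloor\ge n/(6m)$. In group $l=0,\dots,m-1$ inspect the triples of level $k$ with $0\le u-l(x+\tau)\le\tau$ until one is drawn.

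This succeeds with probability at least $1-\exp(-\lambda\eta nq_k/(12\delta m))$. By (7), each group yields an active triple with probability at least $c_1\min[1,nq_k/(\delta m)]$. The groups are independent, and (6) with $U=mx$ completes the proof. ∎

**Lemma 4 (Outages of Many Levels)** *There are $K_1,c_2>0$, depending only on $\eta$, with the following property. Let $v>0$ and $\mathcal K=\{k:6v/n<2^k\le v/4\}$. If $(n/\delta)\|2^kq_k\|_{\mathcal K}\ge K_1v$, then the outage network satisfies $\mathsf P\{b(t)\ge c_2Rv\}\ge1/2$ for some $t$.*

*Proof:* We first decide how many outages of each level to seek. Let

$$Z=\|2^kq_k\|_{\mathcal K},\qquad\pi_k=(2^kq_k/Z)^{2/3},\qquad\mu_k=v\pi_k2^{-k}.$$

Then $\sum_k\pi_k=1$ and $\sum_k\mu_k2^k=v$. Discard the levels with $\mu_k<1$, which contribute at most $v/2$ to the last sum. Round the other $\mu_k$ down to powers of two, and among levels with the same rounded value keep only the largest. Each of these two steps loses at most a factor two.

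Fix an integer $J$ with $2^{1-J}\le\eta/32$, and keep the residue class modulo $J$ of the binary logarithms of the rounded values that contributes most. We are left with distinct levels $k_j$, lengths $x_j=2^{k_j}$, and powers of two $m_1<m_2<\cdots$ such that

$$m_{j+1}\ge2^Jm_j,\qquad m_jx_j\le v\pi_{k_j},\qquad m_j\le N/2,\qquad U:=\sum_jm_jx_j\ge\frac v{8J}.$$

Put $T=\eta U/(4\delta)$, $t=\lfloor T\rfloor+U$, $\beta_0=\sqrt{\eta/128}$, and $\beta_j=\beta_0\sqrt{\pi_{k_j}}$.

Next we select the outages. Place server $2r-1$ at position $r/N$ for $1\le r\le N$. The *blocks* of stage $j$ are the intervals $(l/m_j,(l+1)/m_j]$ that partition $(0,1]$, and each has weight $x_j$. In each block we will choose at most one position. The *anchor* of a block is this position, or its right endpoint if none is chosen. We also maintain a nondecreasing function $\psi$ on $[0,1]$, initially $\psi(z)=z$, which at the beginning of stage $j$ is linear on each block of that stage.

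At stage $j=1,2,\dots$ call a block *open* if it contains no previously chosen position and $\psi$ has slope at least $1/2$ on it. Let $O_j(z)$ be the total weight of the blocks of earlier stages with anchor less than $z$, plus that of the blocks of stages $j,j+1,\dots$ lying entirely to the left of $z$. In each open block inspect the triples of level $k_j$ with position $z$ in the middle half of the block and start time

$$u=\lfloor T\psi(z)\rfloor+O_j(z)+h,\qquad h\in\mathbb N_0,\quad h\le\frac{\beta_jT}{4m_j}.$$

Stop at the first drawn triple and choose its position $z$. Then add to $\psi$ the symmetric tent function on the block that raises $T\psi(z)$ by $h$. Its slopes have absolute value at most $\beta_j\le1/2$. Hence $\psi$ stays nondecreasing, and it is linear on the blocks of the next stage.

Later blocks that contain a chosen position $z$ are not open. Thus $\psi(z)$ does not change again, and $O_j(z)$ equals the total weight of all blocks whose final anchor is less than $z$. If $z<z'$ are chosen, the start time at $z'$ therefore exceeds that at $z$ by at least the outage length at $z$. The chosen outages lie in $[0,t]$, so (6) applies to the active ones.

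A block is *lost* if it yields no active triple. There are four causes, and at each stage each of them affects an expected fraction of at most $\eta/32$ of the blocks.

1. The block contains an earlier choice. The fraction is at most $\sum_{l<j}m_l/m_j\le2^{1-J}$.
2. The slope is below $1/2$. The derivatives of the tents are multiples of distinct Haar functions and hence orthogonal. So $\int_0^1(\psi'-1)^2\le\sum_{l\ge1}\beta_l^2\le\beta_0^2$, and the fraction is at most $4\beta_0^2$.
3. The chosen triple is not active. This is covered by (7).
4. The block is open but no drawn triple is found. It offers at least $\frac N{4m_j}\cdot\frac{\beta_jT}{4m_j}$ triples, none inspected before. Using $x_jq_{k_j}=\pi_{k_j}^{3/2}Z$, the conditional probability is at most
$$\exp\Big(-\frac{\lambda x_jq_{k_j}N\beta_jT}{16(m_jx_j)^2}\Big)\le\exp\Big(-\frac{\lambda\eta\beta_0}{1536J}\cdot\frac{nZ}{\delta v}\Big).$$
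This is at most $\eta/32$ if $K_1$ is large enough.

The expected lost weight is at most $\eta U/8$. By Markov's inequality the lost weight is at most $\eta U/4$ with probability at least $1/2$. In that event (6) gives

$$b(t)\ge R\big(U-\eta U/4-\delta(T+U)\big)\ge\frac{R\eta U}2\ge\frac{R\eta v}{16J}.\qquad∎$$

The main result is expressed by the following quantity. For $\varepsilon\in(0,1/2]$ let

$$w(\varepsilon)=\inf\bigg[n\sigma+\frac1\theta\bigg(\frac n\delta\Big(\sum_{\sigma<2^k\le M}\big((e^{\theta2^k}-1)f(2^k)\big)^{2/3}\Big)^{3/2}-\ln\varepsilon\bigg)\bigg].\tag{8}$$

The infimum is over $\theta>0$, $\sigma\ge0$, and all finite $M\ge0$ with $(n/\delta)\sum_{2^k>M}f(2^k)\le\varepsilon$. It is infinite if there is no such $M$.

**Theorem 1 (Optimal End-to-End Backlog and Delay Bounds)** *Let $K=10^4$.*

*(a) Consider any admissible network and any through flow, possibly dependent on the servers, with $\mathsf P\{Q(t)>b_0\}\le\varepsilon_0$. Then*

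$$b=b_0+KR\,w(\varepsilon),\qquad d=\lceil b/\rho\rceil$$

*are bounds on $b(t)$ and $d(t)$, each violated with probability at most $\varepsilon_0+K\varepsilon$.*

*(b) Let $n\ge2$ and $\rho\ge\eta R$. There is $c>0$, depending only on $\eta$, such that for every finite $w$ with $0<w\le w(\varepsilon)$, some admissible network fed at constant rate $\rho$ satisfies*

$$\mathsf P\{b(t)\ge cRw\}\ge c\,\varepsilon\quad\text{for some }t.$$

*If $\sum_{l\ge k}f_l\le\Lambda f_k$ for all $k$ and some $\Lambda\ge1$, the network can be taken to consist of constant rate servers with stationary cross-traffic as in Ex. 2. In that case $c$ also depends on $\Lambda$.*

For constant rate input, $b(t)>\rho d$ implies $d(t-d)>d$. Hence (b) also shows optimality of the delay bound, up to constants and rounding to whole slots.

Formula (8) has the shape of the bound in [3], namely a latency per server plus a Chernoff term. Latencies below $\sigma$ are paid at every server, and those above $M$ are charged to the violation probability. The remaining levels are combined with the exponent $2/3$.

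*Proof:* (a) Let server $i$ mark the cell $[j2^k,(j+1)2^k)$ if $L_i(j2^k)\ge2^k$. These marks satisfy the assumptions of Sect. II. If $L_i(u)\ge1$, choose $k$ with $2^{k+1}\le L_i(u)+1<2^{k+2}$. By (4) the cell of level $k$ containing $u$ is marked, and $L_i(u)\le4\cdot2^k$.

For feasible $\theta,\sigma,M$ put $\mathcal K=\{k:\sigma<2^k\le M\}$ and $\mathcal K'=\{k:2^k>M\}$. It follows that

$$W(t)\le4n\sigma+\max_{s\le t}\big[4G^{\mathcal K}(s,t)+4G^{\mathcal K'}(s,t)-\delta(t-s)\big].$$

Apply Lemma 2(a) to $\mathcal K$ and Lemma 2(b) to $\mathcal K'$. Except with probability at most $451\varepsilon$ we obtain $W(t)\le4n\sigma+4z$, which is at most $K$ times the bracket in (8). Passing to the infimum gives $\mathsf P\{W(t)>Kw(\varepsilon)\}\le451\varepsilon$ for every $t$. Prop. 1 completes the proof of (a).

(b) Put $p=\ln(1/\varepsilon)$, $K_2=3+\ln(1/c_1)$, and $v=w/(7+24K_1+3K_2)$. Choose

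$$\sigma=6v/n,\qquad M=v/4,\qquad\theta=p/(K_2v),$$

and let $\mathcal K$ be as above. We claim that at least one of the following holds:

- (A) $\|2^k\nu_k\|_{\mathcal K}>6K_1v$.
- (B) Some $k\in\mathcal K$ has $\theta2^k>1$ and $\nu_k>pe^{-3\theta2^k}$.
- (C) $\sum_{2^k>M}\nu_k>\varepsilon$.

Otherwise $M$ is feasible. Moreover, for $k\in\mathcal K$ the number $(e^{\theta2^k}-1)\nu_k$ is at most $2\theta2^k\nu_k$ if $\theta2^k\le1$, and at most $pe^{-2\theta2^k}$ if $\theta2^k>1$. Using $\sum_{j\ge0}e^{-4\cdot2^j/3}<1$ and $(a+b)^{3/2}\le2(a^{3/2}+b^{3/2})$ we get

$$\|(e^{\theta2^k}-1)\nu_k\|_{\mathcal K}\le2(12\theta K_1v+p).$$

Thus $w(\varepsilon)\le(6+24K_1+3K_2)v<w$, a contradiction.

In case (A) let $q_k=f_k$ at the largest level of $\mathcal K$, $q_k=f_k-f_{k+1}$ at its other levels, and $q_k=0$ elsewhere. For $k\in\mathcal K$ we have $2^kf_k=\sum_{l\ge k}2^{k-l}\,2^lq_l$. Subadditivity of $x^{2/3}$ yields

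$$\|2^kf_k\|_{\mathcal K}\le(1-2^{-2/3})^{-3/2}\|2^kq_k\|_{\mathcal K}\le6\|2^kq_k\|_{\mathcal K},\tag{9}$$

and Lemma 4 applies.

In case (B) use the single level $k$ with $q_k=f_k$, and let $m=\lfloor v2^{-k}\rfloor$. Then $1\le m\le N$ and $m\le\theta v\le p$. By Lemma 3,

$$\mathsf P\{b(t)\ge R\eta v/4\}\ge\big(c_1e^{-3\theta2^k}\big)^m\ge e^{-K_2\theta v}=\varepsilon.$$

In case (C) assume first the condition involving $\Lambda$. The least level with $2^k>M$ then has $\nu_k>\varepsilon/\Lambda$, and Lemma 3 with $q_k=f_k$ and $m=1$ suffices.

For general $f$ choose numbers $0\le g_k\le f_k$, nonzero for finitely many levels with $2^k>M$, such that $(n/\delta)\sum_kg_k=\varepsilon$. Let $z_k=\eta2^k/(4\delta)$, and let $t$ be large. Each server $i<n$ independently has at most one outage, which has length $2^k$ with probability $\eta^2g_k/(20\delta)$. The outage ends at $t-\lfloor V\rfloor$, where $V$ is uniform on $[z_k,2z_k]$. The capacity is $R(1+2^k)$ in the slot after the outage. All other capacities, including those of server $n$, are $R$.

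The latency is at most $2^k$ during the outage and zero otherwise. Slot $t-u$ belongs to the outage only if $V\in[u+1-2^k,u+1)$. For level $k$ this has overall probability at most $\eta g_k/5$. It also requires $z_k<u+1\le5z_k/\eta$, which holds for at most $5/\eta$ levels. Hence the network is admissible.

With probability at least $\eta^2\varepsilon/80$ some server has an outage. Spending the subsequent time at server $n$ in (3) then gives

$$b(t)\ge R(\eta2^k-2\delta z_k)\ge R\eta v/8.\qquad∎$$

Let $b_n(\varepsilon)$ be the least backlog bound with violation probability at most $\varepsilon$ that is valid at all times for all admissible networks fed at constant rate $\rho$. For $\varepsilon\le c/4$, Th. 1 gives

$$cR\,w(2\varepsilon/c)\le b_n(\varepsilon)\le KR\,w(\varepsilon/K).\tag{10}$$

**Theorem 2 (Criterion for Linear Scaling)** *Let $f(x)\to0$, $\rho\ge\eta R$, and $\varepsilon\in(0,1/2)$, and define*

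$$\kappa=\inf_{\sigma\ge0}\Big[\sigma+\frac1\delta\Big(\sum_{2^k>\sigma}\big(2^kf(2^k)\big)^{2/3}\Big)^{3/2}\Big]\in[0,\infty].$$

*With $c>0$ depending only on $\eta$,*

$$cR\kappa\le\liminf_{n\to\infty}\frac{b_n(\varepsilon)}n\le\limsup_{n\to\infty}\frac{b_n(\varepsilon)}n\le2KR\kappa.$$

*The lower bound holds for one fixed sequence of constant rate servers with independent, stationary cross-traffic. In particular, worst-case backlog and delay are in $\mathcal O(n)$ if and only if*

$$\sum_{x=1}^\infty x^{-1/3}f(x)^{2/3}<\infty.\tag{11}$$

*Proof:* By Cauchy condensation, (11) is equivalent to $\kappa<\infty$. In this case $2^kf_k\to0$, so for each $\zeta>0$ the value $M=\zeta n$ is feasible for $w(\varepsilon/K)$ once $n$ is large. With $\theta=1/M$ we have $e^{\theta2^k}-1\le2\theta2^k$ in (8). Hence $\limsup_n w(\varepsilon/K)/n\le2\kappa+\zeta\ln(K/\varepsilon)$. Let $\zeta\to0$ and apply Th. 1(a).

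For the lower bound take $q_k=f_k-f_{k+1}$ for all $k$, and let $0<\xi<\kappa/(6+6K_1)$. Since $f\to0$, (9) also holds for $\mathcal K=\{k:2^k>6\xi\}$. The definition of $\kappa$ then gives $\|2^kq_k\|_{\mathcal K}/\delta>K_1\xi$. For large $n$ this remains true after restriction to $2^k\le\xi n/4$. Lemma 4 with $v=\xi n$ yields $b_n(\varepsilon)\ge c_2R\xi n$. ∎

A uniformly bounded latency moment of any order greater than one thus suffices for linear scaling. A finite mean does not, as tails of order $1/(x(\ln x)^a)$ with $1<a\le3/2$ show.

## V. RESULTS FOR COMMON TRAFFIC MODELS

**Corollary 1 (Weibull and Power Tails)** *Let $n\ge2$ and $\delta,\varepsilon\in(0,1/2]$. Up to factors that depend only on $a$, the quantity $w(\varepsilon)$ is as follows. By (10), the same holds for $b_n(\varepsilon)/R$ if $\varepsilon$ is below an absolute constant.*

| $f(x)$ | Order of $w(\varepsilon)$ |
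|---|---|
| $e^{-x^a}$, $0<a\le1$ | $n(\ln(1/\delta))^{1/a}+(\ln(1/\varepsilon))^{1/a}$ |
| $x^{-a}$, $a>1$ | $n\delta^{-1/a}+(n/(\delta\varepsilon))^{1/a}$ |
| $x^{-1}$ | $(n/\delta)\big((\ln n)^{3/2}+1/\varepsilon\big)$ |
| $x^{-a}$, $0<a<1$ | $(n/(\delta\varepsilon))^{1/a}$ |

*Proof:* Let $p=\ln(1/\varepsilon)$. For the first row take $\sigma^a=2\ln(1/\delta)$, let $M^a$ be a large constant times $\ln(n/(\delta\varepsilon))$, and let $\theta=M^{a-1}/4$. For $\sigma<x\le M$ we have $(e^{\theta x}-1)f(x)\le\theta\delta xe^{-x^a/4}$. Thus $w(\varepsilon)=\mathcal O(n\sigma+M)$, which is of the stated order.

For power tails take $\sigma=\delta^{-1/a}$, let $M$ be a large constant times $(n/(\delta\varepsilon))^{1/a}$, and let $\theta=p/(2M)$. At most $1+p$ levels in (8) have $\theta2^k>1$, and each has $(e^{\theta2^k}-1)\nu_k\le\sqrt\varepsilon\,p^a$. They contribute $\mathcal O(M)$. The other levels contribute $\mathcal O(\|2^k\nu_k\|_{\{\sigma<2^k\le M\}})$. This is $\mathcal O(n\sigma)$ for $a>1$, $\mathcal O((n/\delta)(\ln(n/\varepsilon))^{3/2})$ for $a=1$, and $\mathcal O(M)$ for $a<1$.

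For the lower estimates we show that $\nu_k>\varepsilon$ implies

$$w(\varepsilon)\ge2^k\min\big[n,\max[\nu_k,1/2]\big].\tag{12}$$

Indeed, feasibility forces $M\ge x:=2^k$. Either $\sigma\ge x$, or the bracket in (8) is at least $(\nu_k(e^{\theta x}-1)+p)/\theta$. This expression is at least $\nu_kx$. It is at least $x/2$ if $\theta x\le2p$, and otherwise at least $2\sinh(\theta x/2)/\theta\ge x$.

Apply (12) to the largest level with $\nu_k>\varepsilon$ and to the largest level with $f_k\ge\delta/2$. This gives all terms except $(n/\delta)(\ln n)^{3/2}$ in the third row. There, feasibility forces $M\ge n/\delta$. Either $\sigma\ge\sqrt n/\delta$, or (8) includes at least $\frac12\log_2n-1$ levels, each with $2^k\nu_k=n/\delta$. Both cases give the missing term for large $n$, and (12) covers bounded $n$. ∎

The upper estimates persist, with different constants, if $f$ or its argument is multiplied by a constant.

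For $(\sigma_c(\theta),\rho_c(\theta))$ cross-traffic and $\rho_c>\rho_c(\theta)$, Chernoff's and Boole's inequalities give (5) with an exponential $f$. The first row then recovers the order $n+\ln(1/\varepsilon)$ of [3, Th. 3].

Cross-traffic whose MGF is bounded by that of fractional Brownian traffic with mean rate below $\rho_c$ satisfies (5), by the same inequalities, with a Weibull tail of exponent $2-2H$. For $H\in(1/2,1)$ and independent servers the bounds are therefore in $\mathcal O(n+(\ln(1/\varepsilon))^{1/(2-2H)})$. Independence thus removes the logarithmic factor in [8], despite long-range dependence.

For Pareto traffic with index $\alpha\in(1,2)$ the burstiness tail has exponent $a=\alpha-1$ [10]. With independent fluid servers, the worst case for this tail is $\Theta(n^{1/(\alpha-1)})$. This compares to the exponent $(\alpha+1)/(\alpha-1)$ in [10], which also covers dependent and packetized service.

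## VI. CONCLUSIONS

We determined, up to constant factors, the end-to-end backlog and delay that can be guaranteed from independence of the servers and a tail bound on their latencies. The exponential moment assumption behind the known linear scaling is replaced by condition (11), which cannot be weakened.

The constants are not optimized, and for exponential tails the bounds in [3]–[5] remain preferable for numerical work. The constants in Th. 1 are absolute for $R/2\le\rho<R$. For smaller loads the lower bound depends on $\rho/R$, and the optimal dependence as this ratio tends to zero is not determined here.

## REFERENCES

[1] C.-S. Chang, *Performance Guarantees in Communication Networks*. Springer, 2000.

[2] J.-Y. Le Boudec and P. Thiran, *Network Calculus*. Springer, 2001.

[3] M. Fidler, "An end-to-end probabilistic network calculus with moment generating functions," in *Proc. IWQoS*, 2006, arXiv:cs/0507004.

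[4] A. Bouillard, "Stochastic network calculus with localized application of martingales," arXiv:2211.05657, 2022.

[5] F. Ciucu and S. Mehri, "On the distribution of sojourn times in tandem queues," in *Proc. ACM SIGMETRICS*, 2025.

[6] F. Ciucu, A. Burchard, and J. Liebeherr, "Scaling properties of statistical end-to-end bounds in the network calculus," *IEEE Trans. Inf. Theory*, 2006.

[7] A. Burchard, J. Liebeherr, and F. Ciucu, "On superlinear scaling of network delays," *IEEE/ACM Trans. Netw.*, 2011.

[8] A. Rizk and M. Fidler, "Statistical end-to-end performance bounds for networks under long memory FBM cross traffic," arXiv:0909.0633, 2009.

[9] P. Nikolaus and J. Schmitt, "On per-flow delay bounds in tandem queues under (in)dependent arrivals," in *Proc. IFIP Networking*, 2017.

[10] J. Liebeherr, A. Burchard, and F. Ciucu, "Delay bounds for networks with heavy-tailed and self-similar traffic," arXiv:0911.3856, 2009.

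[11] Q. Yin, Y. Jiang, S. Jiang, and P. Y. Kong, "Analysis on generalized stochastically bounded bursty traffic for communication networks," in *Proc. IEEE LCN*, 2002.

[12] F. Baccelli and S. Foss, "Moments and tails in monotone-separable stochastic networks," *Ann. Appl. Probab.*, 2004; and P. W. Glynn and W. Whitt, "Departures from many queues in series," *Ann. Appl. Probab.*, 1991.

[13] F. Baccelli, A. Borovkov, and J. Mairesse, "Asymptotic results on infinite tandem queueing networks," *Probab. Theory Related Fields*, 2000.

[14] J. B. Martin, "Limiting shape for directed percolation models," *Ann. Probab.*, 2004.

[15] S. Ganguly, V. Ginsburg, and K. Nam, "Last passage percolation in hierarchical environments," arXiv:2411.08018, 2024.

[16] J. Baslingker, D. Spivak, and B. Virág, "The shape function of last passage percolation up to constants," arXiv:2611.24319, 2026.

[17] The burstiness model of Ex. 1 is that of Yin et al., listed under [11]. The fixed-network asymptotics cited in Sect. I are those of Baccelli and Foss, listed under [12].
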